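\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varepsilon}
\newcommand{\ii}[1]{\,\mathbf{I}\{#1\}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A third-moment Berry--Esseen bound with constant $5/4$ for the Student statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kolmogorov distance between the law of a self-normalized sum of independent zero-mean random variables and the standard normal law is shown to be at most $1.25$ times the Lyapunov ratio. This replaces Shao's constant $25$. It also removes the fourth- and sixth-moment terms from the bounds of Pinelis, without increasing the coefficient of the third moment. Versions are given for the Student statistic and for summands having only two moments.
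\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 62E17, 60E15; secondary 60F05.

\noindent\emph{Keywords:} Berry--Esseen bounds, explicit constants, Lyapunov ratio, self-normalized sum, Student statistic.

\tableofcontents

\section{Summary and discussion}\label{intro}

Let $X_1,\dots,X_n$ be independent random variables (r.v.'s) with mean zero, and put
\[
S:=\sum_1^n X_i,\qquad V:=\Big(\sum_1^n X_i^2\Big)^{1/2},\qquad T:=\frac SV,
\]
with the convention $0/0:=0$. Write
\[
\be_p:=\sum_1^n\E|X_i|^p\qquad\text{and}\qquad
\Delta:=\sup_{z\in\R}|\P(T\le z)-\Phi(z)|,
\]
where $\Phi$ is the distribution function of $N(0,1)$.

\begin{theorem}\label{th:main}
If $0<\be_3<\infty$, then
\begin{equation}\label{eq:main}
\Delta\le1.25\,\frac{\be_3}{\be_2^{3/2}}.
\end{equation}
\end{theorem}

For independent copies of a r.v.\ $X$ with $\E X=0$ and $\E X^2=1$, this says that $\Delta\le1.25\E|X|^3/\sqrt n$.

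Heavier tails are covered by the next theorem, in which
\[
\gamma_2:=\frac1{\be_2}\sum_1^n\E X_i^2\ii{|X_i|>\tfrac12\sqrt{\be_2}},\qquad
\gamma_3:=\frac1{\be_2^{3/2}}\sum_1^n\E|X_i|^3\ii{|X_i|\le\tfrac12\sqrt{\be_2}}.
\]

\begin{theorem}\label{th:trunc}
If $0<\be_2<\infty$, then
\begin{equation}\label{eq:trunc}
\Delta\le\sum_1^n\E\Big(\frac{2.6\,X_i^2}{\be_2}\wedge\frac{1.25\,|X_i|^3}{\be_2^{3/2}}\Big)
\le2.6\,\gamma_2+1.25\,\gamma_3.
\end{equation}
\end{theorem}

When $n\ge2$, the Student statistic of the sample is $t=T\sqrt{(n-1)/(n-T^2)}$, understood as $\pm\infty$ if $T=\pm\sqrt n$. It is an increasing function of $T$, so the bounds transfer to $t$, as in \cite{pin}.

\begin{corollary}\label{cor:t}
Let $n\ge2$ and $\Phi_n(z):=\Phi\big(z/\sqrt{1+(z^2-1)/n}\,\big)$. In \eqref{eq:main} and \eqref{eq:trunc}, one may replace $\Delta$ by $\sup_z|\P(t\le z)-\Phi_n(z)|$.
\end{corollary}

By \cite[Proposition~1.4]{pin}, passing from $\Phi_n$ to $\Phi$ costs less than $0.163/(n-1)$.

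Bounds of the order $\gamma_2+\gamma_3$, with unspecified constants, are due to Bentkus and G\"otze \cite{bg} for i.i.d.\ summands and to Bentkus, Bloznelis and G\"otze \cite{bbg} in general. Explicit constants in the i.i.d.\ case were given by Novak \cite{novak00,novak05} and Nagaev \cite{nag}; see also the comments on \cite{nag} in \cite{pin}. For $\E X^2=1$, Novak's estimate has the form $(6.4\E|X|^3+2\E|X|)/\sqrt n+o(1/\sqrt n)$; see \cite{novak20}. The best explicit bound known to us that needs neither identical distributions nor moments beyond the third is that of Shao \cite{shao}:
\begin{equation}\label{eq:shao}
\Delta\le10.2\,\gamma_2+25\,\gamma_3\le25\,\be_3/\be_2^{3/2}.
\end{equation}

Pinelis \cite{pin} obtained much smaller constants by admitting higher moments. With the normalization $\be_2=1$, his bound is
\begin{equation}\label{eq:pin}
\Delta\le A_3\be_3+A_4\Big(\sum_1^n\Var X_i^2\Big)^{1/2}
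+\frac{A_6}{\be_3^3}\sum_1^n\E|X_i^2-\E X_i^2|^3,
\end{equation}
where $(A_3,A_4,A_6)$ is any of the triples
\begin{gather*}
(1.61,\,1.60,\,1.20),\qquad(2.01,\,1.02,\,0.61),\\
(11.38,\,11.02,\,11.78\times10^{-6}),\qquad(1.34,\,125377,\,1.049\times10^6).
\end{gather*}
Six further triples are given in \cite{pin} for i.i.d.\ summands; the one with the least $A_3$ is $(1.25,\,8140,\,92437)$. For the approach through the delta method, see Pinelis and Molzon \cite[Section~4.2.1]{pm}.

The present results compare with these as follows.
\begin{enumerate}
\item Theorem~\ref{th:main} is \eqref{eq:pin} with the triple $(1.25,0,0)$. It is strictly better than each of the four general bounds, for all $n$ and all distributions. It is also strictly better than each of the six i.i.d.\ bounds, except for a tie with the last-mentioned one when $|X|$ is constant. The same comparison applies after any zero-mean truncation of the summands, and hence to the truncated bounds in \cite{pin}.

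\item The bound \eqref{eq:trunc} is always smaller than the first bound in \eqref{eq:shao} by a factor of more than $3.9$. The coefficients of $\gamma_3$ and $\be_3$ are reduced by a factor of $20$.

\item One example in \cite{pin} has $n=10^4$ observations from Student's distribution with $20$ degrees of freedom. There \eqref{eq:shao} gives about $0.417$, and \eqref{eq:pin} with the second triple gives about $0.068$. The bound \eqref{eq:main} gives about $0.021$.

\item The constant in \eqref{eq:main} cannot be less than Esseen's constant $c_E:=(3+\sqrt{10})/(6\sqrt{2\pi})=0.4097\ldots$. Indeed, $\P(T\le0)=\P(S\le0)$, and in Esseen's two-point example \cite{esseen} the ratio of $|\P(S\le0)-\frac12|$ to $\be_3/\be_2^{3/2}$ has upper limit $c_E$ as $n\to\infty$.
\end{enumerate}

Thus $1.25$ is within a factor of $3.06$ of the best constant, which we do not determine. For ordinary sums of i.i.d.\ r.v.'s, He and Cheng \cite{hc} recently showed that the constant $c_E$ is valid for all $n$ beyond a universal threshold.

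As in \cite{novak00,novak05,nag,pin}, we replace $V$ by a sum of independent r.v.'s and apply the classical Berry--Esseen inequality. The usual replacement, when $\be_2=1$, is $(1+V^2)/2$, with error $(V-1)^2/2$. The fourth moments in \eqref{eq:pin} come from this error, and the sixth moments come from the third moments of the $X_i^2$. Our main new step is Lemma~\ref{lem:minorant}. It shows that, outside an event of probability at most $0.014\be_3$, one has $(V-1)^2\le D+0.6\be_3$, where $D$ is a sum of independent r.v.'s with mean of order $\be_3$. Absorbing $D$ into the linear statistic turns $X_i^2$ into a function of $X_i$ of linear growth, which removes both higher moments at once. This gives the upper bound on $\P(T>z)$. The lower bound is obtained by conditioning on the absence of large negative summands.

\section{Proofs}\label{proofs}

By scale invariance, we assume throughout that $\be_2=1$. We write $\be:=\be_3$, $\bPhi:=1-\Phi$, $\varphi:=\Phi'$, $x_\pm:=(\pm x)\vee0$, and $\E[Y;A]:=\E Y\mathbf I_A$. Sums and products run over $i=1,\dots,n$. The numerical steps require only elementary functions and a table of $\Phi$.

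We use the Berry--Esseen inequality with Shevtsova's constant \cite{shev}: if $\xi_1,\dots,\xi_n$ are independent zero-mean r.v.'s and $\si^2:=\sum\E\xi_i^2\in(0,\infty)$, then
\begin{equation}\label{eq:BE}
\sup_{u\in\R}\Big|\P\Big(\sum\xi_i>u\Big)-\bPhi\Big(\frac u\si\Big)\Big|
\le\frac{0.56}{\si^3}\sum\E|\xi_i|^3.
\end{equation}
Four lemmas precede the proof of Theorem~\ref{th:main}.

\begin{lemma}\label{lem:normal}
The function $z\bPhi(z)$ decreases on $[1,\infty)$. For $0<w\le z$,
\begin{gather}
z\bPhi(z)\le0.17,\qquad z^3\bPhi(z)\le0.226,\label{eq:tails}\\
\bPhi(w)-\bPhi(z)\le\Big(0.242\ln\frac zw\Big)\wedge\Big(0.294\Big(\frac1w-\frac1z\Big)\Big).\label{eq:incr}
\end{gather}
\end{lemma}

\begin{proof}
The two statements on $z\bPhi(z)$ are in \cite[Lemma~2.2 and its proof]{pin}, and the argument given there also applies to $z^3\bPhi(z)$. The function $L(z):=\ln(z^3\bPhi(z))$ is concave, $L'(1.5)>0>L'(1.53)>-0.01$, and $e^{L(1.53)}<0.2257$. Hence $e^L<0.2257e^{0.0003}<0.226$. To get \eqref{eq:incr}, integrate the inequalities $\varphi(x)\le\varphi(1)/x$ and $\varphi(x)\le2\varphi(\sqrt2)/x^2$.
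\end{proof}

The next lemma is the standard exponential bound for the lower tail of a sum of nonnegative r.v.'s, adapted to moments of order $3/2$.

\begin{lemma}\label{lem:lower}
For $x\in(0,1)$,
\[
\P(V^2\le1-x)\le\exp\Big(-\frac{8x^3}{9\be^2}\Big).
\]
If $3x^2(1-x)\le\be^2$, the factor $8/9$ can be replaced by $1$.
\end{lemma}

\begin{proof}
Let $c>0$ and $\la:=\big(2x/(3c\be)\big)^2$, and suppose that
\begin{equation}\label{eq:c}
e^{-u}\ii{u\le\la(1-x)}\le1-u+cu^{3/2}\quad\text{for all }u\ge0.
\end{equation}
Then
\begin{align*}
\P(V^2\le1-x)&\le e^{\la(1-x)}\prod\E\big[e^{-\la X_i^2};X_i^2\le1-x\big]\\
&\le\exp(-\la x+c\la^{3/2}\be)=\exp\Big(-\frac{4x^3}{27c^2\be^2}\Big).
\end{align*}
The function $F(u):=(e^{-u}-1+u)/u^{3/2}$ tends to $0$ at $0$ and at $\infty$. At a critical point, $e^{-u}=(3-u)/(2u+3)$, and so $F(u)=2\sqrt u/(2u+3)\le1/\sqrt6$. Thus \eqref{eq:c} holds with $c=1/\sqrt6$, which proves the first claim.

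For the second, take $c=2/\sqrt{27}$. The right side of \eqref{eq:c} is then nonnegative, and $\la(1-x)=3x^2(1-x)/\be^2\le1$. For $0<u\le1$,
\[
F(u)\le\sqrt u\,\big(\tfrac12-\tfrac u6+\tfrac{u^2}{24}\big)
\le\sqrt u\,\big(\tfrac12-\tfrac u8\big)\le2/\sqrt{27},
\]
so \eqref{eq:c} holds again.
\end{proof}

For $\ka>0$, define
\[
f_\ka(x):=\begin{cases}x^2-\ka|x|^3&\text{if }\ka|x|\le\frac12,\\
|x|/(4\ka)&\text{if }\ka|x|>\frac12.\end{cases}
\]
The value $y=f_\ka(x)$ satisfies
\begin{equation}\label{eq:f}
0\le y\le x^2\wedge\frac{|x|}{4\ka},\qquad
\big(\ka y^{3/2}\big)\vee\Big(\frac{27\ka^2}4y^2\Big)\le x^2-y\le\ka|x|^3.
\end{equation}
For $a:=\ka|x|\le\frac12$, these inequalities follow from $a(1-a)\le\frac14$ and $a(1-a)^2\le\frac4{27}$. For $a>\frac12$, they follow from $a(1-a)\le\frac14$ and
\[
x^2-y\ge x^2/2=8\ka^2y^2,\qquad \ka y^{3/2}\le\ka y|x|=x^2/4.
\]

\begin{lemma}\label{lem:minorant}
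Let $\be\le0.1$, $\ka\ge1.875$, and $Y_i:=f_\ka(X_i)$. Then
\[
\P\Big(2V<1+\sum Y_i-0.6\be\Big)\le0.014\be.
\]
\end{lemma}

\begin{proof}
Let $B$ be the event in question and put $D:=\sum(X_i^2-Y_i)\ge0$. Then
\[
B=\{(V-1)^2>D+0.6\be\}.
\]
By \eqref{eq:f},
\begin{equation}\label{eq:Y}
\sum Y_i^2\le0.05D,\qquad D\ge1.875\sum Y_i^{3/2},\qquad
\sum\E Y_i^2\le\frac{4\be}{27\ka}\le0.08\be.
\end{equation}
We split $B$ into three parts.

\emph{(a) The part where $V<1$.} Here $V^2\le1-x$, where $x:=2\sqrt{0.6\be}-0.6\be\ge1.755\sqrt{0.6\be}$. By Lemma~\ref{lem:lower}, this part has probability at most $e^{-2.23/\sqrt\be}$. Since $\be^{-1}e^{-2.23/\sqrt\be}$ increases on $(0,0.1]$, the probability is at most $0.0087\be$.

On the rest of $B$ we have $V>1$, and therefore
\begin{equation}\label{eq:eta}
\eta:=\sum(Y_i-\E Y_i)\ge\sum Y_i-1>2(V-1)>2\sqrt{D+0.6\be}.
\end{equation}

\emph{(b) The part where $V>1$ and $D\ge\sqrt\be/2$.} Put
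\[
W:=\eta^2-\sum(Y_i-\E Y_i)^2=2\sum_{i<j}(Y_i-\E Y_i)(Y_j-\E Y_j).
\]
The terms of the last sum are orthogonal, so $\E W^2\le2(0.08\be)^2$. Since $(Y_i-\E Y_i)^2\le Y_i^2+\E Y_i^2$, inequalities \eqref{eq:Y} and \eqref{eq:eta} give $W\ge3.95D\ge1.975\sqrt\be$ on this part. By Chebyshev's inequality, its probability is at most $0.0033\be$.

\emph{(c) The part where $V>1$ and $D<\sqrt\be/2$.} As $0.6\be\le0.19\sqrt\be$, here
\[
\sqrt{D+0.6\be}-\sqrt{0.6\be}\ge\frac{D}{(\sqrt{0.69}+\sqrt{0.19}\,)\be^{1/4}}
\ge0.78\,\be^{-1/4}D.
\]
Hence, by \eqref{eq:Y} and \eqref{eq:eta},
\[
\sum\big(Y_i-2.9\be^{-1/4}Y_i^{3/2}\big)>1+1.5\sqrt\be.
\]
For $y\ge0$ one has $y-2.9\be^{-1/4}y^{3/2}\le4\sqrt\be/(27\cdot2.9^2)\le r:=0.02\sqrt\be$. It follows that $\sum(Y_i\wedge r)>1+1.5\sqrt\be$ on this part. On the other hand,
\[
\sum\E(Y_i\wedge r)\le1,\qquad\sum\E(Y_i\wedge r)^2\le\sqrt r\,\be\le0.1415\be^{5/4}.
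\]
Define $u>0$ by $\be=e^{10-1.5u}$, and let $\la:=u/\sqrt\be$. Use the exponential Markov inequality together with $e^{\la y}\le1+\la y+\frac12\la^2y^2e^{\la r}$ for $0\le y\le r$. This bounds the probability of the present part by
\[
\exp\big(-1.5u+0.0708u^2\be^{1/4}e^{0.02u}\big)
\le\be\exp\big(-10+0.863u^2e^{-0.355u}\big)\le0.0019\be,
\]
because $u^2e^{-0.355u}\le\big(2/(0.355e)\big)^2<4.3$.

The three bounds add up to less than $0.014\be$.
\end{proof}

For the lower bound on $\P(T>z)$ we need a different modification of $x^2$. Given $h>0$, put
\begin{equation}\label{eq:k}
\tau:=\frac{0.3}h,\qquad k(x):=x^2\wedge\frac{x+1.3\tau}h\quad(x\ge-\tau).
\end{equation}
Then $k(x)=x^2$ for $-\tau\le x\le1.3/h$. For $x>1.3/h$, the function $x-hk(x)$ equals its minimum value $-1.3\tau$.

\begin{lemma}\label{lem:third}
Let $U\ge-\tau$ be a r.v.\ with $\E U^2\le\tau^2$, and let $\xi:=U-h\big(k(U)-\E k(U)\big)$. Then
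\[
\E|\xi|^3\le2.224\E U_-^3+1.36\E U_+^3.
\]
\end{lemma}

\begin{proof}
Let $s:=\sqrt{\E k(U)}\le\tau$. We may assume $s>0$, since otherwise $U=0$ a.s. It is enough to prove that, for $x\ge-\tau$,
\begin{equation}\label{eq:pointwise}
\big|x-h(k(x)-s^2)\big|^3+0.4s\big(k(x)-s^2\big)\le2.224x_-^3+1.36x_+^3.
\end{equation}
We use the fact that $a(1-a^2)\le0.39$ for $a\in[0,1]$.

If $-\tau\le x\le-s$, put $a:=s/|x|$. The left side of \eqref{eq:pointwise}, divided by $|x|^3$, is at most
\begin{align*}
(1.3-0.3a^2)^3+0.4a(1-a^2)&\le2.197+0.4a-1.521a^2-0.4a^3+0.351a^4\\
&\le2.197+0.4a-1.521a^2\le2.224.
\end{align*}

If $|x|\le s$, put $a:=x/s$ and $w:=1-a^2$. The left side, divided by $s^3$, equals $|a+hsw|^3-0.4w$, where $hs\le0.3$. For $a\le0$ this is at most $|a|^3+0.027w^3-0.4w\le|a|^3$. For $a>0$ it is at most
\[
a^3+w(0.9a^2+0.27aw+0.027w^2-0.4)\le a^3+0.9(1-a^2)(a^2-0.29).
\]
The last term is nonpositive unless $a>\sqrt{0.29}$. In that case
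\[
(1-a^2)(a^2-0.29)\le(1-\sqrt{0.29}\,)^2a^2\le0.4a^3,
\]
and the total is at most $1.36a^3$.

If $x\ge s$, then $s^2\le k(x)\le x^2$. Also, $x-hk(x)\ge0$ for $x\le1/h$, and $x-hk(x)\ge-1.3\tau\ge-x$ for $x>1/h$. Hence $|x-h(k(x)-s^2)|\le x$, and the left side of \eqref{eq:pointwise} is at most $(1+0.4\cdot0.39)x^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We show that, for every $z>0$,
\begin{align}
\P(T>z)&\le\bPhi(z)+1.25\be,\label{eq:up}\\
\P(T>z)&\ge\bPhi(z)-1.25\be.\label{eq:down}
\end{align}
The theorem follows on applying these also to the $-X_i$ and taking one-sided limits in $z$. Note that $\{T>z\}=\{S>zV\}$. Put $h:=z/2$.

\medskip\noindent\textbf{The upper bound \eqref{eq:up}.} There are three cases.

\smallskip\emph{Case 1 (large $\be$): $\be\ge0.725$.}\quad By \eqref{eq:BE},
\[
\P(T>z)\le\P(S>0)\le0.5+0.56\be\le1.25\be.
\]

\emph{Case 2 (intermediate $\be$): $0.1\le\be\le0.725$.}\quad For $x\in(0,1)$, let
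\[
R(x):=\sup_{w>0}\big[\Phi(w)-\Phi(w\sqrt{1-x})\big].
\]
By \eqref{eq:BE} and Lemma~\ref{lem:lower},
\begin{align*}
\P(T>z)&\le\P(S>z\sqrt{1-x})+\P(V^2\le1-x)\\
&\le\bPhi(z)+0.56\be+R(x)+e^{-A/\be^2},
\end{align*}
where $A=8x^3/9$; one may take $A=x^3$ if $3x^2(1-x)\le\be^2$. So it suffices to choose $x$ with
\begin{equation}\label{eq:mid}
R(x)+e^{-A/\be^2}\le0.69\be.
\end{equation}

On each interval $[b_1,b_2]$ in the table below we use a single $x$. In every row $A/b_2^2\ge3/2$, so that $e^{-A/\be^2}$ is convex in $\be\in[b_1,b_2]$. Hence \eqref{eq:mid} need only be checked at $b_1$ and $b_2$. The last three columns contain upper bounds.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c||c|c||c|c|c}
$b_1$&$b_2$&$x$&$A/x^3$&$R(x)$&$e^{-A/b_1^2}$&$e^{-A/b_2^2}$\\ \hline\hline
0.10&0.12&0.40&$8/9$&0.0619&0.0034&0.0193\\
0.12&0.17&0.48&$8/9$&0.0792&0.0011&0.0334\\
0.17&0.28&0.61&$8/9$&0.1140&0.0010&0.0763\\
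0.28&0.45&0.78&$8/9$&0.1833&0.0047&0.1246\\
0.45&0.725&0.93&$1$&0.2820&0.0189&0.2165\\ \hline
\end{tabular}
\end{center}
The first four rows use the bound $R(x)\le-0.121\ln(1-x)$, which follows from \eqref{eq:incr}. For the last row, note that the supremum defining $R(x)$ is attained at $w^2=-\ln(1-x)/x$, whence
\[
R(0.93)=\Phi(1.69098\ldots)-\Phi(0.44739\ldots)<0.282.
\]
In that row $3x^2(1-x)<0.182<b_1^2$, so $A=x^3$ is allowed. The tabulated values give \eqref{eq:mid} at all ten endpoints.

\smallskip\emph{Case 3 (small $\be$): $\be\le0.1$.}\quad Suppose first that $z\le z_0:=0.25/\be$. Set
\[
Z:=z\vee1.5,\qquad\vp:=Z\be\le0.25,\qquad\ka:=1.25Z\ge1.875,
\]
and let
\[
Y_i:=f_\ka(X_i),\qquad\xi_i:=X_i-h(Y_i-\E Y_i),\qquad\si^2:=\sum\E\xi_i^2.
\]
By \eqref{eq:f}, $0\le hY_i\le0.1|X_i|$ and $\sum\E Y_i\ge1-\ka\be$. Outside the event of Lemma~\ref{lem:minorant}, the inequality $S>zV$ therefore implies
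\[
\sum\xi_i>h\Big(1+\sum\E Y_i-0.6\be\Big)\ge z_1:=z(1-0.625\vp-0.3\be).
\]
We have $\E|Y_i-\E Y_i|^3\le\E Y_i^3$; this known property of nonnegative r.v.'s follows from $|y-m|^3\le y^3-m^2(y-m)$ for $y,m\ge0$. Minkowski's inequality now gives $\sum\E|\xi_i|^3\le1.1^3\be$ and $0.9\le\si\le1.1$. By \eqref{eq:BE} and Lemma~\ref{lem:minorant},
\begin{equation}\label{eq:small}
\P(T>z)\le\bPhi\Big(\frac{z_1}\si\Big)+\frac{0.7454}{\si^3}\,\be+0.014\be.
\end{equation}

Next,
\[
\si^2=1-z\sum\E X_iY_i+h^2\sum\Var Y_i.
\]
Here $z|\sum\E X_iY_i|\le z\be\le\vp$, and the last term is at most $z^2\be/(27\ka)\le0.03\vp$ by \eqref{eq:Y}. Thus $\si\in[\si_-,\si_+]$, where
\[
\si_-:=0.9\vee\sqrt{1-\vp}\le1-0.4\vp,\qquad\si_+:=1+0.515\vp.
\]
Since $\be\le\vp/1.5$, we have $z_1\ge\rho z$, where $\rho:=1-0.825\vp\ge0.79375$. Use the first bound in \eqref{eq:incr} if $z\le1.5$, and the second if $z>1.5$. In both cases,
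\[
\bPhi(w)-\bPhi(z)\le\frac{0.363}Z\Big(\frac zw-1\Big)_+\quad\text{for }w>0.
\]
So \eqref{eq:small} yields
\[
\frac{\P(T>z)-\bPhi(z)}\be\le G(\si)+0.014,\qquad
G(\si):=\frac{0.363(\si-\rho)_+}{\rho\vp}+\frac{0.7454}{\si^3}.
\]
The function $G$ is convex, so it suffices to bound it at $\si_\pm$:
\begin{align*}
G(\si_-)&\le\frac{0.363\cdot0.425}{0.79375}+\frac{0.7454}{0.9^3}<1.22,\\
G(\si_+)&=\frac{0.363\cdot1.34}{1-0.825\vp}+\frac{0.7454}{(1+0.515\vp)^3}.
\end{align*}
The last expression is convex in $\vp\in[0,0.25]$, and its values at the endpoints are less than $1.232$ and $1.132$. Hence $G(\si)\le1.232$, which proves \eqref{eq:up} for $z\le z_0$.

For $z>z_0$, use $\P(T>z)\le\P(T>z_0)$ and apply \eqref{eq:small} at $z_0$. There $\vp=0.25$ and $z_1\ge0.2/\be$. By Lemma~\ref{lem:normal}, $\bPhi(c/\be)\le10\bPhi(10c)\be$ for $c\ge0.1$. So the first two terms on the right of \eqref{eq:small} add up to at most
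\begin{align*}
\big(10\bPhi(2.1)+0.7454/0.9^3\big)\be&<1.21\be&&\text{if }0.9\le\si\le0.95,\\
\big(10\bPhi(1.8)+0.7454/0.95^3\big)\be&<1.23\be&&\text{if }0.95\le\si\le1.1.
\end{align*}
Thus $\P(T>z)\le1.25\be$, and \eqref{eq:up} is proved.

\medskip\noindent\textbf{The lower bound \eqref{eq:down}.} We may assume that $1.25\be<\bPhi(z)$. Let $\tau=0.6/z$ and $k$ be as in \eqref{eq:k}. By \eqref{eq:tails},
\begin{equation}\label{eq:range}
z\be\le0.136,\qquad\bPhi(z)\le1.047\tau^3,\qquad\be<\tau^3.
\end{equation}
In particular, $\E X_i^2\le\tau^2$ for all $i$. Put $g(x):=x-hx^2$. As in \cite{jsw,pin}, the inequality $V\le(1+V^2)/2$ gives
\begin{equation}\label{eq:tangent}
\P(T>z)\ge\P\Big(\sum g(X_i)>h\Big).
\end{equation}

\emph{Step 1: removal of the large negative values.}\quad We use a randomized zero-mean truncation, in the spirit of \cite{pin}. Let $J_1,\dots,J_n$ be Bernoulli r.v.'s, independent of each other and of the sample, with
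\[
\P(J_i=1)=\E[|X_i|;X_i<-\tau]\big/\E(X_i)_+\in[0,1].
\]
Put $M_i:=\{X_i<-\tau\}\cup\{X_i>0,\ J_i=1\}$, so that $\E[X_i;M_i]=0$. Define
\[
\theta_0:=\frac1\be\sum\E[|X_i|^3;M_i],\qquad
\theta_\pm:=\frac1\be\sum\E[(X_i)_\pm^3;M_i^c].
\]
Then $\theta_0+\theta_-+\theta_+=1$. The inequality $x^2\le1.21|x|^3/\tau+0.21\tau x$ holds both for $x\ge0$ and for $x\le-\tau$. Hence
\begin{equation}\label{eq:d}
d:=\sum\E[X_i^2;M_i]\le1.21\theta_0\be/\tau\le2.02\,\theta_0z\be<0.275.
\end{equation}

Let $K_i:=M_i\cap\{|X_i|>\tau\}$, $p_i:=\P(K_i)$, and $q:=\prod(1-p_i)$. Then
\begin{equation}\label{eq:q}
1-q\le\sum p_i\le\theta_0\be/\tau^3<1.
\end{equation}
Take independent r.v.'s $U_i$, where $U_i$ has the conditional law of $X_i\mathbf I_{M_i^c}$ given $K_i^c$. For functions $\psi$ with $\psi(0)=0$,
\begin{equation}\label{eq:U}
(1-p_i)\E\psi(U_i)=\E[\psi(X_i);M_i^c].
\end{equation}
Consequently, $U_i\ge-\tau$, $\E U_i=0$, and
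\begin{equation}\label{eq:Umom}
q\sum\E(U_i)_\pm^3\le\theta_\pm\be,\qquad
\E U_i^2\le\frac{\E X_i^2-p_i\tau^2}{1-p_i}\le\E X_i^2\le\tau^2.
\end{equation}
It follows that $b:=\sum\E U_i^2\in[1-d,1]$. On $M_i\setminus K_i$ we have $0<X_i\le\tau$, so that $g(X_i)\ge0=g(0)$. Restricting the event on the right of \eqref{eq:tangent} to $\bigcap K_i^c$, we obtain
\[
\P(T>z)\ge q\P\Big(\sum g(U_i)>h\Big).
\]

\emph{Step 2: reduction to a centered sum.}\quad The function $\tilde g(x):=x-hk(x)$ equals $g$ on $[-\tau,2.6/z]$ and takes its minimum value on $(2.6/z,\infty)$. So conditioning on $\{U_i\le2.6/z\}$ makes $\tilde g(U_i)$ stochastically larger. By independence,
\[
\P\Big(\sum g(U_i)>h\Big)\ge q'\P\Big(\sum\tilde g(U_i)>h\Big),\qquad
q':=\prod\P(U_i\le2.6/z).
\]
By \eqref{eq:q}, \eqref{eq:Umom} and Markov's inequality,
\[
1-qq'=(1-q)+q(1-q')\le\theta_0\be/\tau^3+\theta_+\be(z/2.6)^3.
\]
Together with \eqref{eq:tails} and \eqref{eq:range}, this gives
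\begin{equation}\label{eq:loss1}
(1-qq')\bPhi(z)\le(1.047\theta_0+0.013\theta_+)\be.
\end{equation}

Now put
\[
\xi_i:=U_i-h\big(k(U_i)-\E k(U_i)\big),\qquad\si^2:=\sum\E\xi_i^2,\qquad m:=\frac{1+b}2.
\]
The $\xi_i$ are independent with mean zero. Since $\sum\E k(U_i)\le b$, the inequality $\sum\xi_i>zm$ implies $\sum\tilde g(U_i)>h$. We check in Step~3 that $\si>0$, so \eqref{eq:BE} applies and yields
\begin{equation}\label{eq:losses}
\bPhi(z)-\P(T>z)\le(1-qq')\bPhi(z)
+q\Big[\bPhi(z)-\bPhi\Big(\frac{zm}\si\Big)\Big]_+
+\frac{0.56q}{\si^3}\sum\E|\xi_i|^3.
\end{equation}

\emph{Step 3: moments of the centered sum.}\quad By Lemma~\ref{lem:third} and \eqref{eq:Umom},
\begin{equation}\label{eq:loss3}
0.56q\sum\E|\xi_i|^3\le N\be,\qquad N:=1.246\theta_-+0.762\theta_+.
\end{equation}
Since $xk(x)\le x^3$ for $x\ge-\tau$,
\begin{equation}\label{eq:var}
\E\xi_i^2\ge\E U_i^2-z\E U_ik(U_i)\ge\E U_i^2-z\E U_i^3.
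\end{equation}
Put $u:=3.02\theta_0+2\theta_+\le3.02$, so that $u-1=2.02\theta_0+\theta_+-\theta_-$. By \eqref{eq:var}, \eqref{eq:U}, \eqref{eq:d} and \eqref{eq:range},
\begin{equation}\label{eq:sigma}
\si^2\ge\sum(1-p_i)\E\xi_i^2\ge1-d-z\be(\theta_+-\theta_-)\ge1-0.136(u-1)_+.
\end{equation}
In particular, $\si\ge0.85$. Also, $m\ge1-d/2\ge0.86$. Using \eqref{eq:var} and \eqref{eq:d} once more, we get
\[
m^2-\si^2=\frac{(1-b)^2}4+b-\si^2\le0.139\,\theta_0z\be+z\sum\E(U_i)_+^3.
\]
Therefore, by \eqref{eq:incr} and \eqref{eq:Umom},
\begin{equation}\label{eq:loss2}
q\Big[\bPhi(z)-\bPhi\Big(\frac{zm}\si\Big)\Big]_+
\le\frac{0.294q}z\,\frac{(m^2-\si^2)_+}{m(m+\si)}
\le(0.028\theta_0+0.2\theta_+)\be.
\end{equation}

\emph{Step 4: conclusion.}\quad Substituting \eqref{eq:loss1}, \eqref{eq:loss3} and \eqref{eq:loss2} into \eqref{eq:losses}, we find
\[
\bPhi(z)-\P(T>z)\le\Big(v+\frac N{\si^3}\Big)\be,\qquad v:=1.075\theta_0+0.213\theta_+<1.25.
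\]
By \eqref{eq:sigma}, $\si^3\ge1-0.204(u-1)_+$. So \eqref{eq:down} will follow from
\begin{equation}\label{eq:last}
0.204(u-1)_+(1.25-v)\le1.25-v-N.
\end{equation}
The right side of \eqref{eq:last} is at least $0.175\theta_0+0.275\theta_+$. The Cauchy--Schwarz inequality gives $\sqrt{1.25uv}\ge2.014\theta_0+0.729\theta_+$, and hence
\[
(u-1)(1.25-v)\le1.25u+v-2\sqrt{1.25uv}\le0.822\theta_0+1.255\theta_+.
\]
Thus the left side of \eqref{eq:last} is at most $0.168\theta_0+0.257\theta_+$. This proves \eqref{eq:down}, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:trunc}]
Only the first inequality needs proof. Let $c:=2.6/1.25=2.08$ and
\[
a_2:=\sum\E[X_i^2;|X_i|>c],\qquad a_3:=\sum\E[|X_i|^3;|X_i|\le c].
\]
The claim is that $\Delta\le2.6a_2+1.25a_3$, so we may assume $a_2<1/2$.

Let $\nu_i$ be the restriction of the law of $X_i$ to $[-c,c]$. Put
\[
r_i^\pm:=\E[(X_i)_\pm;|X_i|>c],\qquad r_i:=r_i^++r_i^-,\qquad
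m_i:=\P(|X_i|\le c)+r_i.
\]
Then $1\le m_i\le1+r_i$ and $\sum r_i\le a_2/c$. Take independent r.v.'s $\tilde X_i$ with the laws
\[
(\nu_i+r_i^+\delta_1+r_i^-\delta_{-1})/m_i,
\]
where $\delta_x$ is the unit mass at $x$. These laws have mean zero. Let $\tilde\Delta$, $\tilde\be_2$, $\tilde\be_3$ be the analogues of $\Delta$, $\be_2$, $\be_3$ for the $\tilde X_i$.

The laws of $X_i$ and $\tilde X_i$ both dominate $\nu_i/m_i$, whose total mass is $1-r_i/m_i$. So they are within $r_i$ of each other in total variation, and $\Delta\le\tilde\Delta+a_2/c$. Further, $\tilde\be_3\le a_3+a_2/c$. With $v_i:=\E[X_i^2;|X_i|\le c]\le1$, we have $\E\tilde X_i^2\ge(v_i+r_i)/(1+r_i)\ge v_i$, whence $\tilde\be_2\ge1-a_2$. Theorem~\ref{th:main} now gives
\[
\tilde\Delta-1.5a_2\le(1-1.5a_2)\tilde\Delta\le\tilde\be_2^{3/2}\tilde\Delta\le1.25(a_3+a_2/c).
\]
Therefore $\Delta\le1.25a_3+(1.5+2.25/c)a_2\le1.25a_3+2.6a_2$.
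\end{proof}

\begin{thebibliography}{99}

\bibitem{bbg} V.~Bentkus, M.~Bloznelis, and F.~G\"otze. A Berry--Ess\'een bound for Student's statistic in the non-i.i.d.\ case. \emph{J. Theoret. Probab.}, 9:765--796, 1996.

\bibitem{bg} V.~Bentkus and F.~G\"otze. The Berry--Esseen bound for Student's statistic. \emph{Ann. Probab.}, 24:491--503, 1996.

\bibitem{esseen} C.-G.~Esseen. A moment inequality with an application to the central limit theorem. \emph{Skand. Aktuarietidskr.}, 39:160--170, 1956.

\bibitem{hc} H.~He and G.~Cheng. The Berry--Esseen constant conjecture is eventually true. arXiv:2609.06358, 2026.

\bibitem{jsw} B.-Y.~Jing, Q.-M.~Shao, and Q.~Wang. Self-normalized Cram\'er-type large deviations for independent random variables. \emph{Ann. Probab.}, 31:2167--2215, 2003.

\bibitem{nag} S.~V.~Nagaev. The Berry--Esseen bound for self-normalized sums. \emph{Siberian Adv. Math.}, 12(3):79--125, 2002.

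\bibitem{novak00} S.~Y.~Novak. On self-normalized sums. \emph{Math. Methods Statist.}, 9:415--436, 2000.

\bibitem{novak05} S.~Y.~Novak. On self-normalized sums and Student's statistic. \emph{Theory Probab. Appl.}, 49:336--344, 2005.

\bibitem{novak20} S.~Y.~Novak. On the $T$-test. arXiv:2012.14530.

\bibitem{pin} I.~Pinelis. On the Berry--Esseen bound for the Student statistic. arXiv:1101.3286. Also in \emph{Inequalities and Extremal Problems in Probability and Statistics: Selected Topics}, pages 139--157, 2017. Statement numbers refer to the arXiv version.

\bibitem{pm} I.~Pinelis and R.~Molzon. Optimal-order bounds on the rate of convergence to normality in the multivariate delta method. \emph{Electron. J. Stat.}, 10:1001--1063, 2016.

\bibitem{shao} Q.-M.~Shao. An explicit Berry--Esseen bound for Student's $t$-statistic via Stein's method. In \emph{Stein's Method and Applications}, pages 143--155. Singapore Univ. Press, 2005.

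\bibitem{shev} I.~G.~Shevtsova. An improvement of convergence rate estimates in the Lyapunov theorem. \emph{Dokl. Math.}, 82:862--864, 2010.

\end{thebibliography}

\end{document}
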